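\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title[Pell's equation and cubic surfaces]
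{Pell's equation and rational points on many cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a classical proof of Browning's theorem that a positive proportion of
the cubic surfaces $f(x_0,x_1)=g(x_2,x_3)$ have a rational point. The points
are built from the torsion of the single curve $y^2=x^3+1$, and Kronecker's
limit formula shows that the construction is non-trivial.
\end{abstract}

\maketitle

\section{Introduction}

A pair of binary cubic forms $f,g$ over $\QQ$ determines a cubic surface
\begin{equation}\label{eq:cubics}
f(x_0,x_1)=g(x_2,x_3)
\end{equation}
in $\PP^3$. Its height is the largest absolute value of the eight coefficients,
once these have been scaled to be coprime integers. Our aim is a simpler proof
of the main result of Browning \cite[Thm.~1.3]{browning}.

\begin{theorem}[Browning]\label{t:main}
The surfaces \eqref{eq:cubics} with a $\QQ$-rational point have positive lower
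density with respect to height. More precisely, for large $H$, there are
$\gg H^8$ smooth surfaces \eqref{eq:cubics} of height at most $H$ with such a
point.
\end{theorem}

The proof in \cite{browning} rests on the theorem of Kriz and Li \cite{kriz}
that a positive proportion of the Mordell curves $y^2=x^3+d$ have analytic rank
$1$. That theorem uses a modular parametrisation and an auxiliary imaginary
quadratic field for each curve, together with congruences for $3$-adic modular
forms, Coleman integration and the Gross--Zagier formula. Browning passes to the
algebraic rank using Gross--Zagier and Kolyvagin, then to binary cubic forms
using the description of Selmer groups by Bhargava, Elkies and Shnidman
\cite{BES}, and finally to the ordering by height using a method of Bhargava
\cite{manjul}.

Two recent developments should be mentioned. The Selmer converse theorem
announced by OpenAI \cite{openai} offers a second route to the rank statement,
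but it is itself a deep input. Browning and Zanoli \cite{BZ} have proved the
Hasse principle for almost all cubic surfaces. This does not imply
Theorem~\ref{t:main}, since the family \eqref{eq:cubics} has codimension $12$ in
the space that they consider.

We shall solve an explicit family of equations directly. Let
$d\equiv 11\bmod{36}$ be a positive square-free integer and let $\ve>1$ be the
fundamental unit of $\QQ(\sqrt d)$. Since $d\equiv 3\bmod 4$, this unit lies in
$\ZZ[\sqrt d]$ and has norm $1$. The coefficient of $\sqrt d$ in
$\ve(u+v\sqrt d)^3$ is the integral binary cubic form
\begin{equation}\label{eq:fd}
f_d(u,v)=\frac{\ve(u+v\sqrt d)^3-\ve^{-1}(u-v\sqrt d)^3}{2\sqrt d}.
\end{equation}
Write $h_d$ for the product of the class numbers of $\QQ(\sqrt d)$ and
$\QQ(\sqrt{-3d})$. In \S\ref{s:units} we prove the following statement.

\begin{theorem}\label{t:pell}
Let $d\equiv 11\bmod{36}$ be positive and square-free, with $3\nmid h_d$. Then
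$f_d(u,v)=1$ has a solution $(u,v)\in\QQ^2$.
\end{theorem}

For example, $d=11$ gives $\ve=10+3\sqrt{11}$ and
$f_{11}=3u^3+30u^2v+99uv^2+110v^3$, which takes the value $1$ at
$(-1,\frac12)$.

If $f(u,v)=1$ and $g(u',v')=1$ then $(u:v:u':v')$ lies on \eqref{eq:cubics}.
Thus, as observed in \cite{browning}, it is enough to find $\gg H^4$ integral
forms of height at most $H$ that represent $1$ over $\QQ$. We obtain them in
\S\ref{s:count} by reducing the forms $f_d$.

Apart from textbook facts about elliptic curves \cite{silverman}, we quote three
results: Kronecker's first limit formula, Dirichlet's class number formula, and
the Davenport--Heilbronn theorem in the form due to Nakagawa and Horie
\cite{NH}. None of these concerns rational points, and the last is already an
ingredient of \cite{kriz}. We need no $L$-functions of elliptic curves, no
modularity theorem, no $p$-adic analysis and no Selmer groups. The proof of
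Theorem \ref{t:pell} also avoids class field theory and the main theorem of
complex multiplication.

\begin{remark}
The point constructed in \S\ref{s:units} is a Heegner point for a non-maximal
order of $\QQ(\sqrt{-3})$, in the tradition of Satg\'e \cite{satge}. The closest
earlier argument is due to Karighattam \cite{kari}. He builds such points on
$y^2=x^3+D$ using Shimura reciprocity on $X(6)$, and proves them non-trivial by
relating a norm of a modular unit to the fundamental unit of
$\QQ(\sqrt[3]{D})$. His criterion requires this cubic field to have odd class
number. We work with the prime $3$ and a quadratic unit, which leads to a
hypothesis that Davenport--Heilbronn can supply. The idea of detecting Heegner
points through class numbers at an Eisenstein prime goes back to Mazur
\cite{mazur} and Gross \cite{gross}. It was combined with Davenport--Heilbronn
by Vatsal \cite{vatsal}, and again in \cite{kriz}.
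\end{remark}

\section{Mordell curves and fundamental units}\label{s:units}

Fix a positive square-free integer $d\equiv 11\bmod{36}$ and put
$$
N=4d,\quad K=\QQ(\sqrt d),\quad \omega=e^{2\pi i/3},\quad
k=\QQ(\omega),\quad \cO=\ZZ[\omega].
$$
All number fields $F$ are taken inside $\CC$, and $G_F=\Gal(\bar\QQ/F)$. Let
$\chi$ be the quadratic character of $K$. It has conductor $N$, and
$\chi(n)=(-1)^{(n-1)/2}\left(\frac nd\right)$ for odd $n$. Our goal is a rational
point on
$$
E:\quad y^2=x^3+d
$$
for which one of $y\pm\sqrt d$ is $\ve$ times a cube in $K$.

\subsection{Proof of Theorem \ref{t:pell}: the set-up}

Let $A$ be the curve $y^2=x^3+1$. The ring $\cO$ acts on $A$ over $k$, with
$\omega(x,y)=(\omega x,y)$. Since $\cO$ is a principal ideal domain, we may
identify $A(\CC)$ with $\CC/N\cO$, and so $A[N]$ with $\cO/N\cO$. Each
$\sigma\in G_k$ acts $\cO$-linearly on $A[N]$ and fixes $A[2]$ pointwise. It is
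therefore multiplication by an element $\rho(\sigma)$ of
$$
U=\{\alpha\in(\cO/N\cO)^*:\alpha\equiv 1\bmod 2\}.
$$
Put $\Gamma=U/(\ZZ/N\ZZ)^*$. Let $L$ be the field fixed by those
$\sigma\in G_k$ that act on $A[N]$ as multiplication by a rational integer.
These form a normal subgroup of $G_\QQ$, so $L/\QQ$ is Galois. Moreover, $\rho$
embeds $\Gal(L/k)$ in $\Gamma$, so $L/k$ is abelian.

The formula $\psi(\alpha)=\chi(\alpha\bar\alpha)$ defines a quadratic character
of $\Gamma$. By the Weil pairing, $\sigma\in G_k$ raises $N$th roots of unity to
the power $\det\rho(\sigma)=\rho(\sigma)\bar{\rho(\sigma)}$. Since $\sqrt N$ is
the Gauss sum of $\chi$, we get
\begin{equation}\label{eq:sqrt}
\sigma(\sqrt d)=\psi(\rho(\sigma))\sqrt d\qquad(\sigma\in G_k).
\end{equation}
In particular $K\subset L$.

Let $\iota=1+2d\omega\in U$. Its norm $1-2d+4d^2$ is $1$ modulo $d$ and $-1$
modulo $4$, whence $\psi(\iota)=-1$. For $\alpha\in U\subset A[N]$, consider the
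isogeny
$$
A\longrightarrow B_\alpha=A/\langle 2\alpha\rangle
$$
of degree $2d$. We have $2\iota\alpha=2\alpha$ and
$\iota\alpha\notin\langle\alpha\rangle$, so $\alpha$ and $\iota\alpha$ map to
distinct points of order $2$. The isogeny and these two points are defined over
$L$, because $G_L$ acts on $A[N]$ through odd integers. Hence we can write
$$
B_\alpha:\quad y^2=(x-e_1)(x-e_2)(x-e_3)\qquad(e_1,e_2,e_3\in L),
$$
with $\alpha\mapsto(e_1,0)$ and $\iota\alpha\mapsto(e_2,0)$. We set
$$
\delta=(e_1-e_2)(e_1-e_3)(e_2-e_3),\qquad
\lambda_\alpha=\frac{e_1-e_3}{e_2-e_3}\in L\setminus\{0,1\}.
$$
The Legendre parameter $\lambda_\alpha$ is independent of the equation chosen,
and depends only on the class of $\alpha$ in $\Gamma$. Applying $\sigma$ to the
whole construction gives
\begin{equation}\label{eq:galois}
\sigma(\lambda_\alpha)=\lambda_{\rho(\sigma)\alpha}\qquad(\sigma\in G_k).
\end{equation}

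\subsection{Two lemmas on cubes}

The next two results will let us turn each $\lambda_\alpha$ into a point of
$E(L)$. The first uses the product from Eisenstein's proof of cubic reciprocity
(see \cite[Chap.~8]{lemmermeyer}).

\begin{lemma}\label{lem:N}
The integer $N$ is a cube in $L$.
\end{lemma}

\begin{proof}
Since $d$ is coprime to $6$, the group $\cO^*$ acts freely on the non-zero points
of $A[d]$. For a set $S$ of orbit representatives, put
$\pi_S=\prod_{Q\in S}x(Q)$. The $d$th division polynomial of $A$ is
$$
\Psi_d=d\prod_{Q\in S}\left(x^3-x(Q)^3\right).
$$
At the point $(0,1)$ the polynomials $\Psi_1,\dots,\Psi_4$ take the values
$1,2,0,-32$. The remaining values are determined by the recurrences
\cite[Exercise~3.7]{silverman}
\begin{align*}
\Psi_{2n+1}&=\Psi_{n+2}\Psi_n^3-\Psi_{n-1}\Psi_{n+1}^3,\\
\Psi_2\Psi_{2n}&=\Psi_n\left(\Psi_{n+2}\Psi_{n-1}^2-\Psi_{n-2}\Psi_{n+1}^2\right).
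\end{align*}
These are satisfied by the Legendre symbol $\left(\frac n3\right)$, and they are
preserved when the $n$th term is multiplied by $c^{n^2-1}$. Taking
$c=-\sqrt[3]{2}$ matches the four initial values, so that
$\Psi_n(0,1)=\left(\frac n3\right)c^{n^2-1}$. It follows that
$$
N\pi_S^3=\pm 2^{(d^2+5)/3}.
$$
The right hand side is a cube, as $9\mid d^2+5$. It remains to show that
$\pi_S\in L$.

Any $\sigma\in G_L$ acts on $A[d]$ as an integer $m$ coprime to $d$. Now $mS$ is
another set of representatives, so $\zeta=\sigma(\pi_S)/\pi_S=\pi_{mS}/\pi_S$ is
a cube root of unity. It is independent of $S$, since replacing $Q$ by
$\pm\omega^jQ$ multiplies both $x(Q)$ and $x(mQ)$ by $\omega^j$. Replacing $S$ by
its complex conjugate therefore shows that $\zeta=\bar\zeta$. Hence $\zeta=1$.
\end{proof}

The second result is a case of a theorem of Coates, as extended by Dokchitser and
Dokchitser \cite[Thm.~1.1]{DD}. We include a proof based on the formula for
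$\Delta^{1/3}$ recorded by Serre \cite[\S5.3]{serre}; see also Fukuda and
Yoshikawa \cite{FY}.

\begin{lemma}\label{lem:disc}
Let $\phi:C\to C'$ be an isogeny of elliptic curves over $L$, with
$\deg\phi\equiv 1\bmod 3$. Then the ratio of discriminants
$\Delta(C')/\Delta(C)$ is a cube in $L$.
\end{lemma}

\begin{proof}
For any complex elliptic curve $y^2=x^3+ax+b$, call a basis $(P,Q)$ of the
$3$-torsion \emph{oriented} if its Weil pairing is $\omega$. Put
$$
D(P,Q)=2a-3\bigl(x(P)x(Q)+x(P+Q)x(P-Q)\bigr).
$$
The four abscissae are the roots of $3x^4+6ax^2+12bx-a^2$. Up to a constant
factor, the resolvent cubic of this quartic is $(2a-3t)^3+16(4a^3+27b^2)$. Thus
$D(P,Q)^3=\Delta$.

Changing the basis by $M\in\SL(\FF_3)$ therefore multiplies $D$ by a cube root
of unity, and we claim that this factor depends only on $M$. Indeed, with a
suitable sign convention for the pairing, every curve with an oriented basis is
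isomorphic to $\CC/(\ZZ+\ZZ z)$ with the basis $(1/3,z/3)$, for some $z$ in the
upper half-plane. The factor is continuous in $z$, and hence constant.

Since $\deg\phi\equiv1\bmod 3$, the isogeny takes oriented bases of $C[3]$ to
oriented bases of $C'[3]$. By the claim, $D(\phi P,\phi Q)/D(P,Q)$ is the same
for every oriented basis $(P,Q)$. As $\omega\in L$, the group $G_L$ permutes
these bases. Hence the ratio lies in $L$, and its cube is
$\Delta(C')/\Delta(C)$.
\end{proof}

We apply this to $A\to B_\alpha$, which has degree $2d\equiv 1\bmod 3$. Here
$\Delta(A)=16\cdot(-3)^3$ and $\Delta(B_\alpha)=16\delta^2$. Thus $\delta^2$ is a
cube in $L$, and so is $\delta$. Together with Lemma~\ref{lem:N}, this shows that
\begin{equation}\label{eq:cube}
d\left(\frac{\lambda_\alpha+1}{\lambda_\alpha-1}\right)^2-d
=\frac{N\lambda_\alpha}{(\lambda_\alpha-1)^2}
=\frac{N\delta}{(e_1-e_2)^3}\in L^{*3}.
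\end{equation}

\subsection{Calculation of a product of Legendre parameters}

For a lattice $\Lambda\subset\CC$, let $\Delta(\Lambda)=g_2^3-27g_3^2$ be its
discriminant, and let $Z(s,\Lambda)$ be the meromorphic continuation of
$\sum_{0\neq\beta\in\Lambda}|\beta|^{-2s}$. Kronecker's first limit formula
\cite[Chap.~VIII]{weil}, written at $s=0$, states that
\begin{equation}\label{eq:KLF}
Z'(0,\Lambda)=-\tfrac16\log|\Delta(\Lambda)|.
\end{equation}
Let $\chi^*(n)=\chi(n)\left(\frac n3\right)$. This is the primitive character of
$\QQ(\sqrt{-3d})$, a field whose only units are $\pm1$. We have $L(0,\chi)=0$,
and Dirichlet's class number formula for the two fields gives
\begin{equation}\label{eq:CNF}
L'(0,\chi)L(0,\chi^*)=h_d\log\ve.
\end{equation}
The following calculation is a variant of Kronecker's solution of Pell's equation
by elliptic functions.

\begin{lemma}\label{lem:unit}
We have
$$
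\prod_{\alpha\in\Gamma}|\lambda_\alpha|^{\psi(\alpha)}=\ve^{8h_d}.
$$
\end{lemma}

\begin{proof}
Put $\Lambda_\alpha=\ZZ\alpha+N\cO$. The quotient of $y^2=x(x^2+ax+b)$ by
$\langle(0,0)\rangle$ is $y^2=x(x^2-2ax+a^2-4b)$, by
\cite[Example~III.4.5]{silverman}. It has discriminant $2^8b(a^2-4b)^2$, and the
isogeny preserves the differential $\mathrm{d}x/2y$ up to sign. So the quotients
of $B_\alpha$ by $(e_1,0)$ and $(e_2,0)$ have discriminants
$2^8\delta(e_2-e_3)^3$ and $-2^8\delta(e_1-e_3)^3$. Their period lattices are
$c\Lambda_\alpha$ and $c\Lambda_{\iota\alpha}$, with the same $c\in\CC^*$. Hence
$$
|\lambda_\alpha|^3=|\Delta(\Lambda_{\iota\alpha})/\Delta(\Lambda_\alpha)|.
$$
Let $F(s)=\sum_{\alpha\in\Gamma}\psi(\alpha)Z(s,\Lambda_\alpha)$. Using
$\psi(\iota)=-1$ and \eqref{eq:KLF}, we obtain
\begin{equation}\label{eq:F}
\sum_{\alpha\in\Gamma}\psi(\alpha)\log|\lambda_\alpha|
=-\frac23\sum_{\alpha\in\Gamma}\psi(\alpha)\log|\Delta(\Lambda_\alpha)|
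=4F'(0).
\end{equation}

For $\Re(s)>1$ we have $F(s)=\sum_{0\neq\beta\in\cO}w(\beta)|\beta|^{-2s}$, where
$w(\beta)$ is the sum of $\psi(\alpha)$ over those $\alpha\in\Gamma$ for which
$\beta\in\Lambda_\alpha$. If $\beta\bmod N$ lies in $U$ then the only such
$\alpha$ is the class of $\beta$, and $w(\beta)=\psi(\beta)$.

We claim that $w(\beta)=0$ otherwise. We may assume that $\beta$ lies in some
$\Lambda_\alpha$. Then $\beta\equiv m\alpha\bmod N$ with $\gcd(m,N)>1$, so that
$\beta\in p\cO$ for a prime $p\mid N$. Choose $\eta\in U$ with
$\eta\equiv1\bmod{N/p}$ and $\psi(\eta)=-1$. For $p=2$ we can take $\eta=\iota$.
For $p\mid d$ we use the Chinese remainder theorem and the surjectivity of the
norm $(\cO/p\cO)^*\to\FF_p^*$, which holds because $p\neq3$. Since
$\eta\beta\equiv\beta\bmod N$, the set of $\alpha$ occurring in $w(\beta)$ is
stable under multiplication by $\eta$. Thus $w(\beta)=-w(\beta)$, as claimed.

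Every ideal of $\cO$ coprime to $2$ has exactly two generators congruent to $1$
modulo $2$, and there are $\sum_{m\mid n}\left(\frac m3\right)$ ideals of norm
$n$. Therefore
$$
F(s)=2\sum_{n\geq1}\frac{\chi(n)}{n^s}\sum_{m\mid n}\left(\frac m3\right)
=2L(s,\chi)L(s,\chi^*).
$$
Now \eqref{eq:CNF} gives $F'(0)=2h_d\log\ve$, and we substitute this into
\eqref{eq:F}.
\end{proof}

\subsection{Conclusion}

Assume now that $3\nmid h_d$. For $\alpha\in\Gamma$, put
$$
y_\alpha=\psi(\alpha)\sqrt d\,\frac{\lambda_\alpha+1}{\lambda_\alpha-1},
\qquad\text{so that}\qquad
\frac{y_\alpha+\sqrt d}{y_\alpha-\sqrt d}=\lambda_\alpha^{\psi(\alpha)}.
$$
By \eqref{eq:cube} there is a point $P_\alpha=(x_\alpha,y_\alpha)\in E(L)$, with
$x_\alpha\neq0$. By \eqref{eq:sqrt} and \eqref{eq:galois} we have
$\sigma(y_\alpha)=y_{\rho(\sigma)\alpha}$ for $\sigma\in\Gal(L/k)$. This group
acts freely on $\Gamma$. We may therefore choose $x_\alpha$ for one $\alpha$ in
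each orbit, and define the others by $x_{\rho(\sigma)\alpha}=\sigma(x_\alpha)$.
Then $\Gal(L/k)$ permutes the $P_\alpha$, so their sum lies in $E(k)$. Adding its
complex conjugate, we obtain
$$
R=\sum_{\alpha\in\Gamma}\left(P_\alpha+\bar{P_\alpha}\right)\in E(\QQ).
$$

The standard map of descent by $3$-isogeny \cite[Exercise~10.1]{silverman} is a
homomorphism $\kappa:E(L)\to L^*/L^{*3}$ such that $\kappa(x,y)=y-\sqrt d$
whenever $x\neq0$. (It comes from the identity
$\prod_i(y_i-\sqrt d)=(b-\sqrt d)^3$ for the three points of $E$ on a line
$y=ax+b$.) For $x\neq 0$ we have
\begin{equation}\label{eq:ratio}
y-\sqrt d=\frac{y+\sqrt d}{y-\sqrt d}\left(\frac{y-\sqrt d}{x}\right)^3.
\end{equation}
As $\sqrt d$ is real, it follows that $\kappa(P_\alpha+\bar{P_\alpha})$ is the
class of $|\lambda_\alpha|^{2\psi(\alpha)}$. Lemma~\ref{lem:unit} now shows that
$\kappa(R)$ is the class of $\ve^{16h_d}$.

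Put $\gamma=1$ if $R$ is the identity. Otherwise write $R=(x,y)$, where $x\neq0$
because $d$ is not a square, and put $\gamma=(y+\sqrt d)/(y-\sqrt d)$. In either
case $\gamma\in K$ has norm $1$, and
$$
\gamma=\ve^{16h_d}\theta^3
$$
for some $\theta\in L^*$. Since $\omega\in L$, we can take $\theta$ to be real.

We claim that $\theta\in K$. Choose $\tau\in\Gal(L/k)$ with
$\tau(\sqrt d)=-\sqrt d$. Then $(\theta\,\tau(\theta))^3=1$, so that
$\theta\,\tau(\theta)\in k$. Any $\sigma\in\Gal(L/K(\omega))$ multiplies $\theta$
by a cube root of unity $\zeta$. It commutes with $\tau$, and so it multiplies
$\theta\,\tau(\theta)$ by $\zeta^2$. This forces $\zeta=1$, whence
$\theta\in K(\omega)\cap\RR=K$.

Since $\ve$ is fundamental and $3\nmid h_d$, we see that $\gamma$ is not a cube
in $K$. In particular $R$ is not the identity. By \eqref{eq:ratio} and the
equation of $E$, the numbers $y-\sqrt d$ and $y+\sqrt d$ are equal to
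$\ve^{h_d}$ and $\ve^{-h_d}$ modulo $K^{*3}$. For one choice of sign we therefore
have
$$
y\pm\sqrt d=\ve(u+v\sqrt d)^3,
$$
with $u,v\in\QQ$. Comparing coefficients of $\sqrt d$ gives $f_d(u,v)=\pm1$. As
$f_d$ has odd degree, Theorem \ref{t:pell} follows. \qed

\section{Counting soluble surfaces}\label{s:count}

Let $\cD(X)$ be the set of positive square-free integers $d\leq X$ such that
$d\equiv11\bmod{36}$ and $3\nmid h_d$. We show that this set is large, and that
most of the associated forms $f_d$ can be reduced to have height $O(X^{1/4})$.
All implied constants are absolute.

\subsection{A positive proportion of class numbers prime to $3$}

We need the following case of \cite[Thm.~1]{NH}, which refines the theorem of
Davenport and Heilbronn \cite{DH}.

\begin{lemma}[Nakagawa--Horie]\label{lem:NH}
Let $m,q$ be positive integers with $16\mid q$ and $m\equiv12\bmod{16}$. Suppose
that $p^2\mid q$ and $p^2\nmid m$ for each odd prime $p\mid\gcd(m,q)$. Order the
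fundamental discriminants $D\equiv m\bmod q$ by absolute value. Then the mean of
$\#\Cl(\QQ(\sqrt D))[3]$ is $\frac43$ for $D>0$ and $2$ for $D<0$.
\end{lemma}

Let $d$ run over the positive square-free integers congruent to $11$ modulo $36$,
which have density $1/(4\pi^2)$. Then $4d$ runs over the positive fundamental
discriminants congruent to $44$ modulo $144$, and $-12d$ runs over the negative
ones congruent to $300$ modulo $432$. Lemma \ref{lem:NH} applies to both
progressions. A non-trivial $3$-torsion subgroup has at least $3$ elements. Hence
$3$ divides the class number of $\QQ(\sqrt d)$ for a proportion at most
$\frac16+o(1)$ of these $d$, and that of $\QQ(\sqrt{-3d})$ for a proportion at
most $\frac12+o(1)$. It follows that
\begin{equation}\label{eq:D}
\#\cD(X)\geq\frac{X}{12\pi^2}+o(X),
\end{equation}
as $X\to\infty$.

\subsection{Reduction of binary cubic forms}

The next estimate is a simple form of the reduction theory behind Davenport's
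count of binary cubic forms \cite{dav}. It replaces the volume comparison used
in \cite{manjul} and \cite{browning}.

\begin{lemma}\label{lem:reduce}
Let $X,T\geq1$. For all but $O(X/T^2)$ of the $d\in\cD(X)$, the form $f_d$ is
$\GL(\ZZ)$-equivalent to a form with coefficients $O(T^3X^{1/4})$.
\end{lemma}

\begin{proof}
By \eqref{eq:fd} we have $f_d=\ell_+^3-\ell_-^3$, where
$$
\ell_\pm(u,v)=(4d)^{-1/6}\ve^{\pm1/3}(u\pm v\sqrt d).
$$
The linear map $(\ell_+,\ell_-)$ has determinant $-(4d)^{1/6}$, so $f_d$ has
discriminant $-108d$. Moreover $f_d$ has no zero in $\PP^1(\QQ)$, since such a
zero would make $\ve^2$ a cube in $\QQ(\sqrt d)$.

The lattice $(\ell_+,\ell_-)(\ZZ^2)\subset\RR^2$ has a reduced basis
$\mathbf a,\mathbf b$, with $|\mathbf a|\leq|\mathbf b|$ and
$|\mathbf a||\mathbf b|\ll X^{1/6}$. Let $t=t(d)\in\{1,2,4,8,\dots\}$ be defined
by $t^2\leq|\mathbf b|/|\mathbf a|<4t^2$. For each integer $0\leq j<t^2$ we have
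$$
|\mathbf a|\ll X^{1/12}t^{-1},\qquad
|\mathbf b+j\mathbf a|\ll X^{1/12}t.
$$
In the basis $\mathbf a,\mathbf b+j\mathbf a$, the form $f_d$ therefore becomes an
equivalent integral form $c_0u^3+c_1u^2v+c_2uv^2+c_3v^3$, with $c_0\neq0$ and
\begin{equation}\label{eq:box}
c_i\ll X^{1/4}t^{2i-3}\qquad(0\leq i\leq3).
\end{equation}
This is the required bound when $t\leq T$.

Now fix $t>T$, and suppose that $t=t(d)$ for some $d\in\cD(X)$. Then
$X^{1/4}t^{-3}\gg|c_0|\geq1$. Thus every side of the box \eqref{eq:box} has
length $\gg1$, and the box contains $O(X)$ integer points. Each $d$ with $t(d)=t$
accounts for $t^2$ of these points, because increasing $j$ by $1$ adds $3c_0$ to
$c_1$. Different $d$ give different points, since the discriminants differ. Hence
there are $O(X/t^2)$ such $d$, and we finish by summing over the powers of two
$t>T$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

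Take $T$ to be a sufficiently large absolute constant. By \eqref{eq:D} and
Lemma \ref{lem:reduce}, there is a constant $C>0$ with the following property.
For all large $X$, there are $\gg X$ values of $d\in\cD(X)$ for which $f_d$ is
$\GL(\ZZ)$-equivalent to a form with coefficients at most $CX^{1/4}$ in absolute
value. We choose $X=(H/C)^4$ and pick one such form for each of these $d$.

This produces $\gg H^4$ forms of height at most $H$, which are distinct because
their discriminants $-108d$ are distinct. Each form is primitive, since the fourth
power of its content divides $108d$. Each represents $1$ over $\QQ$, by
Theorem~\ref{t:pell}. Every ordered pair $(f,g)$ of these forms therefore defines
a surface \eqref{eq:cubics} of height at most $H$ with a rational point. The
surface is smooth, as $f$ and $g$ have non-zero discriminant. By primitivity, it
arises from no pair other than $\pm(f,g)$. We thus obtain $\gg H^8$ surfaces, out
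of a total of $O(H^8)$ of height at most $H$. \qed

\end{document}
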